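\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cf}{\mathfrak c}
\newcommand{\odd}{\mathrm o}

\title[Robin ground states on convex polytopes]
{Nonconvex Level Sets of Robin Ground States on Convex Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded convex polytope, and let
$u_\alpha$ be its first Robin eigenfunction with parameter $\alpha>0$.
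Andrews, Clutterbuck and Hauer conjectured that $u_\alpha$ has a
nonconvex superlevel set for all small $\alpha$, unless $\Omega$ is a
product of circumsolids. We prove this conjecture in a stronger form:
outside that class, the parameters for which $u_\alpha$ is quasiconcave
have no accumulation point in $[0,\infty)$. The same holds for the
Robin torsion function. By studying the limit $\alpha\to\infty$, we also
show that $u_\alpha$ is quasiconcave for at most finitely many $\alpha$
on almost every polytope with at least $n+2$ facets, and on every simplex
that is not symmetric about the bisector of one of its obtuse dihedral
angles. The obstruction is a singular coefficient along faces of
codimension two, which an augmented inverse shows to be analytic in
$\alpha$. At $\alpha=0$ we prove that it cannot vanish identically, by
showing that all faces of higher codimension are removable for the
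Hessian. At $\alpha=\infty$ we use a decay estimate whose constant is
independent of $\alpha$.
\end{abstract}
\maketitle

\section{Introduction}

On a convex domain, the first Dirichlet eigenfunction of the Laplacian is
log-concave and the torsion function has a concave square root
\cite{BL,Ken,ML}. In particular, both are \emph{quasiconcave}: all their
superlevel sets are convex. Smits \cite{Smits} asked whether
log-concavity survives under a Robin boundary condition. The answer
depends on the parameter and on the regularity of the boundary.

On smooth uniformly convex domains, both concavity properties hold for
large parameters. This is due to Crasta--Fragal\`a \cite{CF}, and to
Ye--Zhang \cite{YZ} for boundaries of class $C^{3,1}$.
Shi--Sun--Zhang \cite{SSZ} obtained the corresponding results for the
$2$-Hessian operator.

For small parameters on polytopes the answer is negative. A polytope is a
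\emph{circumsolid} if all its facets are tangent to one inscribed ball. It
is a \emph{product of circumsolids} if it is the product of one or more
circumsolids lying in mutually orthogonal subspaces.
Andrews--Clutterbuck--Hauer \cite[Theorem~1.2]{ACH} proved that on every
other convex polytope the ground state is not log-concave for small
parameters. They proved the stronger statement that it is not quasiconcave
in two cases \cite[Theorem~1.3]{ACH}: in the plane, and when some boundary
point has \emph{inconsistent normals}. The latter means that no vector has
inner product $1$ with the normals of all facets through that point. This
never happens on a simple polytope, so the typical case in dimension
$n\ge3$ was left open. In the final section of \cite{ACH} they conjectured
that quasiconcavity fails for small parameters on every convex polytope
that is not a product of circumsolids.

We prove this conjecture. The difficulty is that a blow-up at a vertex
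produces a homogeneous harmonic function on an arbitrary polyhedral cone,
and convexity of level sets constrains it only along one family of
hyperplanes. We avoid such blow-ups. Quasiconcavity will be tested only
along faces of codimension two, and the faces of higher codimension will
turn out to be removable.

Throughout, $n\ge3$ and
\[
 \Omega=\{X\in\R^n:X\cdot\nu_i<b_i,\ 1\le i\le N\}
\]
is a bounded convex polytope with closed facets $F_1,\dots,F_N$ and outward
unit normals $\nu_1,\dots,\nu_N$. A \emph{ridge} is a face
$F_i\cap F_j$ of codimension two. It is \emph{obtuse} if its dihedral
angle exceeds $\pi/2$, that is, if $\nu_i\cdot\nu_j>0$.
The Robin ground state solves
\begin{equation}\label{eq:E}
 \begin{cases}
 -\Delta u_\alpha=\lambda_\alpha u_\alpha,\quad u_\alpha>0&\text{in }\Omega,\\
 (u_\alpha)_\nu+\alpha u_\alpha=0&\text{on }\partial\Omega,
 \end{cases}
 \qquad \int_\Omega u_\alpha=|\Omega|,
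 \tag{$E_\alpha$}
\end{equation}
and the Robin torsion function solves
\begin{equation}\label{eq:T}
 -\Delta T_\alpha=1\quad\text{in }\Omega,\qquad
 (T_\alpha)_\nu+\alpha T_\alpha=0\quad\text{on }\partial\Omega.
 \tag{$T_\alpha$}
\end{equation}
As $\alpha\to0$, both are governed by the Neumann problem
\begin{equation}\label{eq:N}
 -\Delta v=\mu:=\frac{|\partial\Omega|}{|\Omega|}\quad\text{in }\Omega,
 \qquad v_\nu=-1\quad\text{on }\partial\Omega,\qquad\int_\Omega v=0.
 \tag{$N$}
\end{equation}
Solutions are understood weakly in $H^1(\Omega)$. Set
\[
 \mathcal Q_E=\{\alpha>0:u_\alpha\text{ is quasiconcave}\},\qquad
 \mathcal Q_T=\{\alpha>0:T_\alpha\text{ is quasiconcave}\}.
\]

Our main results are the following.

\begin{theorem}[The Andrews--Clutterbuck--Hauer conjecture for small parameters]
\label{thm:small}
Suppose that $\Omega$ is not a product of circumsolids. Then
$\mathcal Q_E$ and $\mathcal Q_T$ have no accumulation point in
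$[0,\infty)$. In particular, there is $\alpha_0>0$ such that $u_\alpha$
and $T_\alpha$ have nonconvex superlevel sets for all
$0<\alpha<\alpha_0$.
\end{theorem}

\begin{theorem}[Finiteness on the whole parameter range]\label{thm:large}
Suppose that some face of codimension three lies in exactly three facets
$F_i,F_j,F_l$, and that
\begin{equation}\label{eq:scalene}
 \nu_i\cdot\nu_j>0,\qquad \nu_l\cdot\nu_i\ne\nu_l\cdot\nu_j.
\end{equation}
Then $\mathcal Q_E$ is finite. This holds whether or not $\Omega$ is a
product of circumsolids.
\end{theorem}

Theorem~\ref{thm:small} rests on a rigidity property of \eqref{eq:N}. With
``concave'' in place of ``quasiconcave'', the next statement is proved in
\cite{ACH}.

\begin{theorem}[Rigidity in the Neumann limit]\label{thm:rigid}
The solution of \eqref{eq:N} is quasiconcave if and only if $\Omega$ is a
product of circumsolids. In that case it is a quadratic polynomial.
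\end{theorem}

\begin{corollary}[Typical polytopes and simplices]\label{cor:generic}
The set $\mathcal Q_E$ is finite in each of the following cases.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $N\ge n+2$, and $(\nu_i,b_i)_{i\le N}$ lies outside a fixed null subset
of $(\mathbb S^{n-1}\times\R)^N$.
\item $\Omega$ is a simplex with an obtuse ridge whose bisecting
hyperplane is not a hyperplane of symmetry of $\Omega$.
\end{enumerate}
\end{corollary}

Our use of the Dirichlet limit follows Shi--Sun--Zhang \cite{SSZ}. They
continue the Robin eigenpair from a limiting problem by inverting the
linearization together with the normalization. They pass to the Dirichlet
limit with a linear estimate that is uniform in $\alpha$. Finally they
decide convexity near the boundary from the tangential block of the
Hessian. Our proof has analogous steps along an obtuse ridge, where the
tangential block is dominated by one singular term and has no sign. The
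augmented inverse makes the coefficient of this term analytic on
$[0,\infty)$, so it suffices to show that the coefficient is nontrivial at
one end of the parameter range. The uniform Schauder estimate of
\cite{SSZ} is unavailable at a ridge, and we replace it with a uniform
decay estimate based on Almgren's frequency function; see \cite{GL}.

Three further ideas come from \cite{ACH}: the expansion at $\alpha=0$, the
use of the odd singular mode at a plane corner, and the route through
quadratic solutions. It is shown there that a solution of \eqref{eq:N} in
$C^2(\overline\Omega)$ is quadratic. Our Proposition~\ref{prop:neumann}
reaches this conclusion with no assumption at faces of codimension three
or more. It uses the subharmonicity of powers below one of the derivatives
of a harmonic function, an idea of Stein--Weiss \cite{SW} and
Calder\'on--Zygmund \cite{CZ}.

Section~\ref{sec:linear} contains the linear theory near a ridge and the
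augmented inverse. Section~\ref{sec:limits} treats the limits
$\alpha\to0$ and $\alpha\to\infty$. Section~\ref{sec:level} relates the
singular coefficient to level sets and proves the theorems.
Section~\ref{sec:remarks} proves the corollary and collects some remarks.

\section{Ridge estimates and linear Robin theory}\label{sec:linear}

\subsection{Geometric notation}
Let $\Sigma_k$ be the union of the closed faces of codimension at least
$k$. A \emph{ridge point} is a point of $\Sigma_2\setminus\Sigma_3$. It
lies in exactly two facets. Near a ridge point $P$ with dihedral angle
$\theta\in(0,\pi)$, we use Euclidean coordinates
$X=(x,y)\in\R^2\times\R^{n-2}$ centered at $P$, with
$x=(r\cos\varphi,r\sin\varphi)$, in which $\Omega$ coincides with the wedge
\[
 W=\{r>0,\ |\varphi|<\theta/2\}.
\]
The sign of $\varphi$ is fixed once on each ridge. We write
\begin{gather*}
 S_\rho=\{x:0<r<\rho,\ |\varphi|<\theta/2\},\qquad
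 Q_\rho=S_\rho\times\{|y|<\rho\},\\
 \beta=\frac\pi\theta,\qquad
 \psi=r^\beta\sin\beta\varphi,\qquad
 \gamma=-\frac{e_1}{\sin(\theta/2)}.
\end{gather*}
The function $\psi$ is harmonic, and on both faces of $W$ we have
$\psi_\nu=0$ and $\gamma\cdot\nu=1$. The ridge is obtuse exactly when
$1<\beta<2$. Let $\sigma$ be the reflection $\varphi\mapsto-\varphi$ in the
bisecting hyperplane, and let $u^\odd=(u-u\circ\sigma)/2$ be the odd part
of $u$.

\begin{lemma}[Separation of facets]\label{lem:facets}
There is $c_0\in(0,1)$ such that, for $k=2,3$ and
$X\in\overline\Omega\setminus\Sigma_k$, the open ball with center $X$ and
radius $c_0\dist(X,\Sigma_k)$ meets at most $k-1$ facets.
\end{lemma}
\begin{proof}
Fix $k$ distinct facets, and let $m(X)$ be the largest distance from $X$
to one of them. Their intersection $G$ is contained in $\Sigma_k$. If $G$
is empty, then $m$ has a positive minimum on $\overline\Omega$. Otherwise
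Hoffman's error bound for linear inequalities \cite{Hoffman} gives
$\dist(X,G)\le Cm(X)$ on $\overline\Omega$. In both cases
$\dist(X,\Sigma_k)\le Cm(X)$.
\end{proof}

\subsection{The expansion along a ridge}
The expansions in this subsection are of classical type
\cite{Grisvard,Kondratiev}. We give proofs because we need constants that
are uniform for complex parameters. Functions may be complex-valued.

We use the following regularity facts for the Neumann problem at a convex
plane corner \cite[Chapters~3 and~4]{Grisvard}. Suppose that
\begin{equation}\label{eq:sector}
 w\in H^1(S_1),\qquad \Delta w=F\ \text{in }S_1,\qquad
 w_\nu=0\ \text{on }\varphi=\pm\theta/2,
\end{equation}
and let $\rho<1$. Then, with the corresponding norm estimates,
\begin{equation}\label{eq:grisvard}
 \begin{aligned}
 F\in L^2&\ \Longrightarrow\ w\in H^2(S_\rho),\\
 F\in L^p,\ p>2&\ \Longrightarrow\
 w\in C^{1,\delta}(\overline{S_\rho})\text{ for some }\delta=\delta(p,\theta)>0.
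 \end{aligned}
\end{equation}

\begin{lemma}[Plane sectors]\label{lem:sector}
Let $w$ satisfy \eqref{eq:sector} with $\|w\|_{H^1}\le K$, and let $\rho<1$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $s\ge2$, $s/\beta\notin\mathbb Z$ and $|F|\le Kr^{s-2}$, then in $S_\rho$
\[
 w=\sum_{0\le j<s/\beta}c_jr^{j\beta}\cos\bigl(j\beta(\varphi+\theta/2)\bigr)+R,
 \qquad |c_j|\le CK,\quad |R|+r|\nabla R|\le CKr^s.
\]
The term $j=1$ is a multiple of $\psi$, and the terms with even $j$ are
even in $\varphi$.
\item If $\|F\|_{C^{0,\delta}}\le K$, then in $S_\rho$
\[
 w=w(0)+c\psi+R,\qquad |c|\le CK,\quad
 |R|+r|\nabla R|+r^2|D^2R|\le CKr^2,
\]
where $c=0$ if $\theta\le\pi/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $z=x_1+ix_2$. The map $\zeta=(e^{i\theta/2}z)^\beta$ sends $S_1$ to
the upper half-disc and preserves the Dirichlet integral. After even
reflection, $w$ becomes an $H^1$ solution of $\Delta\widetilde w=G$ in the
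unit disc, with $|G|\le CK|\zeta|^{s/\beta-2}$.

Let $p(\zeta,\xi)$ be the Taylor polynomial of $\log|\zeta-\xi|$ at
$\zeta=0$ of degree $\lfloor s/\beta\rfloor$. It is harmonic in $\zeta$. Set
\[
 w_0(\zeta)=\frac1{2\pi}\int_{|\xi|<1}
 \bigl(\log|\zeta-\xi|-p(\zeta,\xi)\bigr)G(\xi)\,d\xi .
\]
Since $s/\beta$ is not an integer, splitting the integral at
$|\xi|=2|\zeta|$ gives $|w_0|\le CK|\zeta|^{s/\beta}$. The function
$\widetilde w-w_0$ is harmonic and even under conjugation. Its Taylor
expansion gives the stated sum and the bound on $R$. Now $\Delta R=F$, and
$R_\nu=0$ on the sides. The gradient bound follows from interior estimates
on discs of radius comparable to $r$, after reflection in the nearest side.

(b) If $\theta\ne\pi/2$, apply (a) with $s=2$, and bound $D^2R$ by Schauder
estimates on the same discs. If $\theta=\pi/2$, reflect $w$ evenly in both
sides and apply Schauder estimates in the full disc. The two symmetries
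force $\nabla w(0)=0$.
\end{proof}

\begin{proposition}[Ridge expansion]\label{prop:ridge}
Let $\alpha,\lambda,\kappa\in\mathbb C$ with $|\alpha|+|\lambda|\le A$, and
let $u\in H^1(Q_1)$ solve
\[
 \Delta u+\lambda u=-\kappa\ \text{ in }Q_1,\qquad
 u_\nu+\alpha u=0\ \text{ on }\varphi=\pm\theta/2.
\]
Put $K=\|u\|_{L^2(Q_1)}+|\kappa|$. There is a smooth function $c(y)$, equal to
zero if $\theta\le\pi/2$, such that in $Q_{1/2}$
\begin{gather}
 u=(1-\alpha\gamma\cdot x)\,u(0,y)+c(y)\psi+R,\qquad
 |R|+r|\nabla_xR|+r^2|D_x^2R|\le CKr^2,\label{eq:expansion}\\
 |c|+|\nabla c|+|\nabla u|+|\nabla\nabla_yu|\le CK,\label{eq:tangential}
\end{gather}
with $C=C(n,\theta,A)$. If $\theta>\pi/2$ and $c$ vanishes near $y=0$, then
\begin{equation}\label{eq:vanishing}
 u^\odd=O(r^s)\quad\text{near the origin, for every }s<3\beta.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to the plane.}
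The function $w=e^{\alpha\gamma\cdot x}u$ satisfies $w_\nu=0$ on both
faces, and
\begin{equation}\label{eq:gauge}
 \Delta_xw=F:=2\alpha\gamma\cdot\nabla_xw-(\alpha^2|\gamma|^2+\lambda)w
 -\Delta_yw-\kappa e^{\alpha\gamma\cdot x}.
\end{equation}
Neither the wedge nor the coefficients depend on $y$. Caccioppoli's
inequality and difference quotients in $y$ therefore give
$\|\partial_y^mw\|_{H^1(Q_{7/8})}\le C_mK$ for every multi-index $m$. By
Sobolev embedding in $y$, the map $y\mapsto w(\cdot,y)\in H^1(S_{7/8})$ is
smooth, and its derivatives are bounded by $C_mK$. For each $y$, the
function $\partial_y^mw(\cdot,y)$ solves the plane Neumann problem with
right-hand side $\partial_y^mF(\cdot,y)$.

\smallskip
\noindent\emph{Step 2: the expansion.}
We argue for all $m$ at once, shrinking the sector slightly each time.
Initially $\partial_y^mF\in L^2$. The first line of \eqref{eq:grisvard}
gives $\partial_y^mw\in H^2$, so $\partial_y^mF\in L^p$ for all finite $p$.
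The second line gives $\partial_y^mw\in C^{1,\delta}$, so
$\partial_y^mF\in C^{0,\delta}$. Thus Lemma~\ref{lem:sector}(b) applies to
every $\partial_y^mw(\cdot,y)$, uniformly in $y$.

For $\theta>\pi/2$, the coefficient of $\psi$ in the expansion of $w$ is
\[
 c(y)=\lim_{r\to0}\frac{2}{\theta r^\beta}
 \int_{-\theta/2}^{\theta/2}w(r,\varphi,y)\sin\beta\varphi\,d\varphi .
\]
The convergence is uniform together with all $y$-derivatives. Hence $c$ is
smooth, and $\partial_y^mc$ is the coefficient belonging to
$\partial_y^mw$. Multiplying by $e^{-\alpha\gamma\cdot x}$ and using
$\beta>1$, we obtain \eqref{eq:expansion} and \eqref{eq:tangential}.

\smallskip
\noindent\emph{Step 3: improved vanishing.}
Suppose that $c=0$ near $y=0$. Since $\gamma$ is parallel to $e_1$, we have
$w^\odd=e^{\alpha\gamma\cdot x}u^\odd$, and $w^\odd$ satisfies
\eqref{eq:gauge} with $\kappa=0$. By Step~2, the bounds
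\[
 |\partial_y^mw^\odd|+r|\nabla_x\partial_y^mw^\odd|\le C_mr^s
 \quad\text{for all }m
\]
hold near the origin with $s=2$. If they hold for some $s$, then
$\partial_y^mF^\odd=O(r^{s-1})$. Apply Lemma~\ref{lem:sector}(a) with any
exponent $s'\in[2,s+1]$ such that $s'<3\beta$ and $s'\ne2\beta$. The terms
$j=0,2$ vanish by oddness, and the term $j=1$ vanishes because
$\partial_y^mc=0$. So the bounds hold with $s'$. Finitely many repetitions
give \eqref{eq:vanishing}.
\end{proof}

After a dilation, the proposition applies at every ridge point $P$ of
$\Omega$. On an obtuse ridge we call $c(0)$ the \emph{ridge coefficient} of
$u$ at $P$. By \eqref{eq:expansion} and \eqref{eq:tangential}, it equals
\begin{equation}\label{eq:coefficient}
 \cf[u](P):=\lim_{\varepsilon\to0}
 \frac{\int_{Q_\varepsilon}u\psi}{\int_{Q_\varepsilon}\psi^2},
\end{equation}
and the quotient differs from its limit by at most
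$CK\varepsilon^{2-\beta}$.

For the solution of \eqref{eq:N}, the function
\begin{equation}\label{eq:w-from-v}
 w=v-v(P)+\gamma\cdot x+\frac\mu4r^2
\end{equation}
is harmonic near $P$, with zero normal derivative on both faces. The added
terms are even in $\varphi$. Therefore $\cf[v](P)=\cf[w](P)$ exists, and
Proposition~\ref{prop:ridge} gives
\begin{equation}\label{eq:v-expansion}
 v(x,0)=v(P)-\gamma\cdot x+\cf[v](P)\,\psi+R,
\end{equation}
with $R$ as in \eqref{eq:expansion}.

\subsection{A decay estimate uniform in the Robin parameter}
The constant implicit in \eqref{eq:vanishing} depends on $\alpha$. The next
estimate removes this dependence.

\begin{proposition}[Uniform decay]\label{prop:decay}
Let $\alpha\ge0$, $0\le\lambda\le\Lambda$, $0<\rho\le1$ and $s>0$. Let
$h\in H^1(W\cap B_\rho)$ be a real solution of $\Delta h+\lambda h=0$ with
$h_\nu+\alpha h=0$ on the faces of $W$. If $h=O(|X|^s)$ as $X\to0$, then
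\begin{equation}\label{eq:decay}
 \int_{W\cap B_t}h^2\le C\Bigl(\frac t\rho\Bigr)^{n+2s}
 \int_{W\cap B_\rho}h^2\qquad(0<t\le\rho/2),
\end{equation}
where $C$ depends only on $n,s,\Lambda$.
\end{proposition}
\begin{proof}
Assume $h\not\equiv0$. Put $d=n+1$, $Y=(X,z)\in\R^d$ and
$g(Y)=h(X)e^{\sqrt\lambda z}$. Then $g$ is harmonic in the wedge
$W\times\R$ and satisfies the same Robin condition. It is smooth up to the
open faces, and its gradient is locally bounded by \eqref{eq:tangential}.
Let $V_t$ be the part of the wedge in $\{|Y|<t\}$. Let $A_t$ and $\Gamma_t$
be the spherical and the flat part of $\partial V_t$. Writing $g_\varrho$ for the radial
derivative, set
\[
 I(t)=\int_{A_t}g^2,\qquad
 D(t)=\int_{V_t}|\nabla g|^2+\alpha\int_{\Gamma_t}g^2=\int_{A_t}gg_\varrho .
\]
If $I(t)=0$, then $D(t)=0$ and $g$ vanishes in $V_t$, which analyticity
excludes. Hence $I>0$.

Integrate the Rellich identity
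\[
 \operatorname{div}\bigl(|\nabla g|^2Y-2(Y\cdot\nabla g)\nabla g\bigr)
 =(d-2)|\nabla g|^2
\]
over $V_t$. The edge contributes nothing, because $\nabla g$ is bounded. On
$\Gamma_t$ we have $Y\cdot\nu=0$, so the flux equals
$\alpha Y\cdot\nabla(g^2)$. As $Y$ is tangent to the edge,
\[
 \int_{\Gamma_t}Y\cdot\nabla(g^2)
 =t\frac{d}{dt}\int_{\Gamma_t}g^2-(d-1)\int_{\Gamma_t}g^2 .
\]
Consequently
\begin{align*}
 t\int_{A_t}\bigl(|\nabla g|^2-2g_\varrho^2\bigr)
 +\alpha t\frac d{dt}\int_{\Gamma_t}g^2
 &=(d-2)\int_{V_t}|\nabla g|^2+(d-1)\alpha\int_{\Gamma_t}g^2\\
 &\ge(d-2)D .
\end{align*}
The parameter enters only here, and only through its sign. Thus
\[
 tD'\ge(d-2)D+2t\int_{A_t}g_\varrho^2,\qquad I'=\frac{d-1}tI+2D,
\]
and the Cauchy--Schwarz inequality gives
\[
 \Bigl(\frac{tD}I\Bigr)'\ge\frac{2t}{I^2}
 \Bigl(I\int_{A_t}g_\varrho^2-D^2\Bigr)\ge0 .
\]
Let $H=t^{1-d}I$. Since $t(\log H)'=2tD/I$, the function $\log H$ is convex
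in $\log t$. Since $H=O(t^{2s})$ as $t\to0$, its slope is at least $2s$
everywhere. So $t^{-2s}H$ is nondecreasing, and integration yields
\[
 \int_{V_t}g^2\le(t/\rho)^{d+2s}\int_{V_\rho}g^2 .
\]
Finally, $(W\cap B_t)\times(-t,t)\subset V_{2t}$ and
$V_\rho\subset(W\cap B_\rho)\times(-\rho,\rho)$. The factor
$e^{\sqrt\lambda z}$ is comparable to $1$ on these sets, and
\eqref{eq:decay} follows.
\end{proof}

\subsection{The augmented inverse}
Set $U_\alpha=\alpha T_\alpha$ for $\alpha>0$, and $u_0=1$, $\lambda_0=0$,
$U_0=1/\mu$.

\begin{lemma}[Analyticity of the ridge coefficient]\label{lem:analytic}
Let $P$ be a ridge point of an obtuse ridge. The functions
$\alpha\mapsto\cf[u_\alpha](P)$ and $\alpha\mapsto\cf[U_\alpha](P)$ extend
holomorphically to a complex neighborhood of each point of $[0,\infty)$.
Moreover,
\begin{equation}\label{eq:derivative}
 \partial_\alpha\cf[u_\alpha](P)\big|_{\alpha=0}=\cf[v](P),\qquad
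 \partial_\alpha\cf[U_\alpha](P)\big|_{\alpha=0}=\mu^{-1}\cf[v](P).
\end{equation}
\end{lemma}
\begin{proof}
Write $H^1=H^1(\Omega;\mathbb C)$, and define $L_\alpha:H^1\to(H^1)'$ by
\[
 \langle L_\alpha u,\zeta\rangle
 =\int_\Omega\nabla u\cdot\nabla\zeta+\alpha\int_{\partial\Omega}u\zeta .
\]

\smallskip
\noindent\emph{The ground state.}
Fix $a\ge0$. The polynomial map
$(\alpha,u,\lambda)\mapsto(L_\alpha u-\lambda u,\int_\Omega u-|\Omega|)$
vanishes at $(a,u_a,\lambda_a)$. Its derivative in $(u,\lambda)$ at that point is the
augmented operator
\[
 (w,\ell)\longmapsto\Bigl((L_a-\lambda_a)w-\ell u_a,\ \int_\Omega w\Bigr),
\]
which is Fredholm of index zero. Let $(w,\ell)$ be in its kernel. Pairing
the first component with $u_a$ gives $\ell=0$. Simplicity of $\lambda_a$
then makes $w$ a multiple of $u_a$, and $\int_\Omega w=0$ forces $w=0$. So
the operator is invertible, and the implicit function theorem gives a
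holomorphic branch of eigenpairs near $a$. For real $\alpha$ near $a$, the
branch is real and its eigenvalue lies below the second Robin eigenvalue.
It is therefore the ground state. Differentiation at $\alpha=0$ shows that
$\partial_\alpha u_\alpha|_{\alpha=0}$ solves \eqref{eq:N}, so it equals $v$.

\smallskip
\noindent\emph{The torsion function.}
For $a>0$, the operator $L_a$ is invertible, so
$U_\alpha=\alpha L_\alpha^{-1}1$ is holomorphic near $a$. Near $0$, write
$U_\alpha=m+\alpha w$ with $m\in\mathbb C$ and $\int_\Omega w=0$. The equation
becomes
\[
 \int_\Omega\nabla w\cdot\nabla\zeta+\int_{\partial\Omega}(m+\alpha w)\zeta
 =\int_\Omega\zeta\qquad(\zeta\in H^1).
\]
At $\alpha=0$, the left side is an invertible operator of $(w,m)$, and the
solution is $(v/\mu,1/\mu)$. Thus $U_\alpha$ is holomorphic near $0$, and
$\partial_\alpha U_\alpha|_{\alpha=0}-v/\mu$ is constant.

\smallskip
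\noindent\emph{The coefficient.}
For fixed $\varepsilon$, the quotient in \eqref{eq:coefficient} is a bounded
linear functional on $H^1$ that vanishes on constants. It is therefore
holomorphic along both branches. By Proposition~\ref{prop:ridge}, the
quotients converge as $\varepsilon\to0$, locally uniformly in the complex
parameter $\alpha$. Weierstrass' theorem gives holomorphy of the limit and
convergence of the derivatives, which is \eqref{eq:derivative}.
\end{proof}

\section{The Neumann and Dirichlet limits}\label{sec:limits}

\subsection{Rigidity at \texorpdfstring{$\alpha=0$}{alpha=0}}
We need a strict Kato inequality. There is $\tau=\tau(n)\in(0,1)$ such that
\begin{equation}\label{eq:kato}
 \sum_k\Bigl(\sum_{i,j}M_{ij}Z_{ijk}\Bigr)^2\le\tau|M|^2|Z|^2
\end{equation}
for every real symmetric matrix $M$ and every real, totally symmetric,
trace-free tensor $Z$. By compactness, it suffices to exclude equality in
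the Cauchy--Schwarz inequality for nonzero $M$ and $Z$. Equality would give
$Z_{ijk}=M_{ij}a_k$ with $a\ne0$. The symmetry of $Z$ would then make $M$ a
nonzero multiple of $a\otimes a$, and $Z$ would not be trace-free.

\begin{proposition}[Removal of the lower-dimensional faces]\label{prop:neumann}
If $\cf[v](P)=0$ at every ridge point $P$ of every obtuse ridge, then $v$
is a quadratic polynomial.
\end{proposition}
\begin{proof}
Write $\rho(X)=\dist(X,\Sigma_3)$ and $M=D^2v$. Choose $q\in(0,1)$ with
$(2-q)\tau<1$, and then $\delta\in(0,1)$ with $q(1+\delta)<1$.

\smallskip
\noindent\emph{Step 1: a bound on the Hessian.}
We claim that
\begin{equation}\label{eq:hessian-bound}
 |M|\le C\rho^{-1-\delta}\qquad\text{in }\Omega .
\end{equation}
By Geng--Shen \cite{GS}, an $H^1$ harmonic function with bounded Neumann
data on a bounded convex domain belongs to $W^{1,p}$ for every $p<\infty$.
Applying this to $v+\mu|X|^2/(2n)$ gives
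$v\in C^{0,1-\delta}(\overline\Omega)$.

Let $P$ be a ridge point, and put $\ell=c_0\rho(P)/2$. By
Lemma~\ref{lem:facets}, the ball $B_{2\ell}(P)$ meets only the two facets
through $P$. Hence the function $w$ in \eqref{eq:w-from-v} is harmonic in
$Q_\ell$, has zero Neumann data on both faces, and satisfies
$|w|\le C\ell^{1-\delta}$. Apply Proposition~\ref{prop:ridge} to
$w(\ell\,\cdot)$ with $\alpha=\lambda=\kappa=0$. The function $c$ vanishes,
either by hypothesis or because the ridge is not obtuse. Then
\eqref{eq:expansion} bounds $D_x^2w$, and \eqref{eq:tangential} bounds the
other second derivatives. Thus $|M|\le C\ell^{-1-\delta}$ in $Q_{\ell/2}$.
Taking for $P$ a point of $\Sigma_2$ nearest to $X$, we obtain
\eqref{eq:hessian-bound} whenever $\dist(X,\Sigma_2)\le c_0\rho(X)/16$.

For any other $X$, the ball with center $X$ and radius $c_0^2\rho(X)/16$
meets at most one facet. If it meets $F_i$, the function $v+\nu_i\cdot X$
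has zero normal derivative there, and its even reflection solves the same
Poisson equation. In either case, interior estimates and the H\"older bound
give \eqref{eq:hessian-bound}.

\smallskip
\noindent\emph{Step 2: a subharmonic power.}
Set $f=(1+|M|^2)^{1/2}$ and $G=f^q$. The reflection in Step~1 shows that
$G$ is smooth in $\overline\Omega\setminus\Sigma_2$ and even across each
facet. Hence
\begin{equation}\label{eq:G-neumann}
 G_\nu=0\qquad\text{on }\partial\Omega\setminus\Sigma_2 .
\end{equation}
Since $\Delta v$ is constant, the entries of $M$ are harmonic and the tensor
$\nabla M=D^3v$ is trace-free. Thus
$f\Delta f+|\nabla f|^2=|\nabla M|^2$, and \eqref{eq:kato} gives
$|\nabla f|^2\le\tau|\nabla M|^2$. It follows that
\begin{equation}\label{eq:G-sub}
 \Delta G=qf^{q-2}\bigl(|\nabla M|^2-(2-q)|\nabla f|^2\bigr)
 \ge q\bigl(1-(2-q)\tau\bigr)f^{q-2}|\nabla M|^2 .
\end{equation}
Let $\eta$ be a Lipschitz function vanishing near $\Sigma_2$. Multiply
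\eqref{eq:G-sub} by $\eta^2$ and integrate by parts using
\eqref{eq:G-neumann}. Since $|\nabla G|\le qf^{q-1}|\nabla M|$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:caccioppoli}
 \int_\Omega\eta^2f^{q-2}|\nabla M|^2\le C\int_\Omega f^q|\nabla\eta|^2 .
\end{equation}

\smallskip
\noindent\emph{Step 3: removal of the cutoff.}
Let $0\le\eta_\varepsilon\le1$ vanish on $\{\rho\le\varepsilon\}$, equal $1$
on $\{\rho\ge2\varepsilon\}$, and satisfy
$|\nabla\eta_\varepsilon|\le\varepsilon^{-1}$. The set $\Sigma_2$ has
codimension two. So there are logarithmic cutoffs $0\le\chi_k\le1$ that
vanish near $\Sigma_2$, tend to $1$ pointwise in $\Omega$, and satisfy
$\int_\Omega|\nabla\chi_k|^2\to0$. By \eqref{eq:hessian-bound}, $f$ is
bounded on the support of $\eta_\varepsilon$. Take
$\eta=\eta_\varepsilon\chi_k$ in \eqref{eq:caccioppoli} and let
$k\to\infty$. Since $|\{\rho\le2\varepsilon\}|\le C\varepsilon^3$, we obtain
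\[
 \int_\Omega\eta_\varepsilon^2f^{q-2}|\nabla M|^2
 \le C\varepsilon^{-q(1+\delta)}\varepsilon^{-2}\varepsilon^3
 =C\varepsilon^{1-q(1+\delta)} .
\]
The exponent is positive. Letting $\varepsilon\to0$ gives $\nabla M=0$.
\end{proof}

The next lemma is due to Andrews--Clutterbuck--Hauer \cite{ACH}. We include
the short proof.

\begin{lemma}[Quadratic solutions]\label{lem:quadratic}
The function $v$ is a quadratic polynomial if and only if $\Omega$ is a
product of circumsolids. In that case $v$ is concave.
\end{lemma}
\begin{proof}
Let $\Omega$ be a product of circumsolids $\Omega_j\subset E_j$ with centers
$X_j$ and inradii $R_j$. Let $\pi_j$ be the orthogonal projection onto $E_j$.
The concave function $-\sum_j|\pi_jX-X_j|^2/(2R_j)$ has normal derivative
$-1$ and constant Laplacian. By the divergence theorem this constant is
$-\mu$, so the function differs from $v$ by a constant.

Conversely, suppose that $\nabla v=a-AX$ with $A$ symmetric. The boundary
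condition reads $X\cdot A\nu_i=1+a\cdot\nu_i$ on $F_i$. Hence $A\nu_i$ is
parallel to $\nu_i$. Let $E_j$ be the eigenspaces of $A$, with eigenvalues
$t_j$. Every normal lies in one of them, so $\Omega$ is a product of
polytopes $\Omega_j\subset E_j$, and
\[
 t_jb_i=1+\pi_ja\cdot\nu_i\qquad\text{whenever }\nu_i\in E_j .
\]
Integrating this identity over $\partial\Omega_j$ gives
$t_j(\dim E_j)|\Omega_j|=|\partial\Omega_j|$, so $t_j>0$. Therefore every
facet hyperplane of $\Omega_j$ is at distance $1/t_j$ from the interior
point $\pi_ja/t_j$.
\end{proof}

\subsection{The Dirichlet limit}
We use the boundary Harnack principle in the following form \cite{JK}. If
two positive harmonic functions in a Lipschitz domain vanish continuously
near a boundary point, then their quotient has a finite positive limit at
that point.

\begin{proposition}[Nontriviality for large parameters]\label{prop:dirichlet}
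Under the hypotheses of Theorem~\ref{thm:large}, there is $\alpha_1$ such
that, for every $\alpha\ge\alpha_1$, the coefficient $\cf[u_\alpha]$ is
nonzero at some ridge point of $F_i\cap F_j$.
\end{proposition}
\begin{proof}
Suppose instead that $\cf[u_{\alpha_k}]$ vanishes identically on this ridge
for a sequence $\alpha_k\to\infty$. Fix $s\in(2\beta,3\beta)$. We transfer
decay of order $s$ first to the Dirichlet ground state and then to a cone,
where the order is exactly $2\beta$.

\smallskip
\noindent\emph{Step 1: passage to the Dirichlet ground state.}
Let $(\lambda_D,u_D)$ be the first Dirichlet eigenpair, with $u_D>0$ and
$\|u_D\|_{L^2}=1$. Put
$\widehat u_k=u_{\alpha_k}/\|u_{\alpha_k}\|_{L^2}$. Then
\[
 \int_\Omega|\nabla\widehat u_k|^2
 +\alpha_k\int_{\partial\Omega}\widehat u_k^{\,2}
 =\lambda_{\alpha_k}\le\lambda_D .
\]
Every weak $H^1$ limit is thus a nonnegative, normalized element of
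$H_0^1(\Omega)$ with energy at most $\lambda_D$. Hence
$\widehat u_k\to u_D$ in $L^2(\Omega)$.

Let $P$ be a ridge point of $F_i\cap F_j$, and let $\rho\le1$ be such that
$B_\rho(P)$ meets no other facet. In $\Omega\cap B_\rho(P)$, the odd part
$\widehat u_k^{\,\odd}$ satisfies the same equation and boundary condition as
$\widehat u_k$. By \eqref{eq:vanishing}, it is $O(|X-P|^s)$.
Proposition~\ref{prop:decay} applies with $\Lambda=\lambda_D$, and its
constant is independent of $k$. In the limit,
\begin{equation}\label{eq:uD-decay}
 \int_{\Omega\cap B_t(P)}(u_D^\odd)^2
 \le C\Bigl(\frac t\rho\Bigr)^{n+2s}\int_{\Omega\cap B_\rho(P)}(u_D^\odd)^2
 \qquad(0<t\le\rho/2),
\end{equation}
with $C$ independent of $P$, $\rho$ and $t$.

\smallskip
\noindent\emph{Step 2: passage to the tangent cone.}
Move the origin to a relative interior point of $F_i\cap F_j\cap F_l$. Near
this point, $\Omega$ coincides with
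\[
 \mathcal C=\{X\cdot\nu_i<0,\ X\cdot\nu_j<0,\ X\cdot\nu_l<0\}
 =\mathcal C_3\times\R^{n-3},
\]
where $\mathcal C_3$ is a trihedral cone. Let $m(m+1)$, with $m>0$, be the
first Dirichlet eigenvalue of the spherical triangle
$\omega=\mathcal C_3\cap\mathbb S^2$. Extend its positive eigenfunction to a
function $p$ on $\mathcal C$ that is homogeneous of degree $m$ and
independent of the last $n-3$ variables. Then $p$ is harmonic and vanishes
on $\partial\mathcal C$.

The boundary Harnack principle in $\Omega\times\R$, applied to
$u_D(X)e^{\sqrt{\lambda_D}z}$ and $p(X)$, shows that $u_D/p$ has a limit
$a>0$ at the origin. Hence
$\varepsilon^{-m}u_D(\varepsilon\,\cdot)\to ap$ uniformly on bounded subsets
of $\mathcal C$. Fix $P$ with $P\cdot\nu_i=P\cdot\nu_j=0$ and
$P\cdot\nu_l<0$, and fix $\rho<-P\cdot\nu_l$. Apply \eqref{eq:uD-decay} at
$\varepsilon P$ with radii $\varepsilon t$ and $\varepsilon\rho$, and let
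$\varepsilon\to0$. This gives
\begin{equation}\label{eq:p-decay}
 \int_{\mathcal C\cap B_t(P)}(p^\odd)^2=O(t^{n+2s})\qquad(t\to0).
\end{equation}

\smallskip
\noindent\emph{Step 3: reflection in the cone.}
Let $e=(\nu_i-\nu_j)/|\nu_i-\nu_j|$, so that $\sigma X=X-2(X\cdot e)e$. By
\eqref{eq:scalene}, we may assume that $\nu_l\cdot e<0$, after exchanging $i$
and $j$ if necessary. Put $\mathcal C^-=\mathcal C\cap\{X\cdot e<0\}$. The
reflection exchanges $\nu_i$ and $\nu_j$, and
\[
 \sigma X\cdot\nu_l=X\cdot\nu_l-2(X\cdot e)(e\cdot\nu_l)<X\cdot\nu_l
 \qquad\text{if }X\cdot e<0 .
\]
So $\sigma\mathcal C^-\subset\mathcal C$, and $g=p\circ\sigma-p$ is harmonic
in $\mathcal C^-$ and homogeneous of degree $m$. It is nonnegative on
$\partial\mathcal C^-$. It is positive at the points with
\[
 X\cdot\nu_l=0,\qquad X\cdot\nu_i<X\cdot\nu_j<0,
\]
because $\sigma$ maps these boundary points into $\mathcal C$. The spherical
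section of $\mathcal C^-$ omits an open part of $\omega$, so its first
Dirichlet eigenvalue exceeds $m(m+1)$. The maximum principle on this section
gives $g>0$ in $\mathcal C^-$.

Near $P$, the set $\mathcal C^-$ is a wedge of angle $\theta/2$, and $g$
vanishes on both its faces. So does the positive harmonic function
$r^{2\beta}|\sin2\beta\varphi|$. By the boundary Harnack principle, the two
are comparable near $P$. Since $g=-2p^\odd$ there, the integral in
\eqref{eq:p-decay} is at least $ct^{n+4\beta}$ for small $t$, with $c>0$.
This contradicts $s>2\beta$.
\end{proof}

\section{From the ridge coefficient to nonconvex level sets}\label{sec:level}

\subsection{A Hessian criterion}
For a smooth increasing function $\Phi$,
\[
 D^2\Phi(u)=\Phi'(u)D^2u+\Phi''(u)\nabla u\otimes\nabla u .
\]
The rank-one term does not affect the block tangent to the level set. In
\cite{SSZ} that block is definite, and a Schur complement makes the whole
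matrix definite. Near an obtuse ridge with nonzero coefficient, the block
takes both signs.

\begin{lemma}[Sign change of the tangential block]\label{lem:criterion}
Let $P$ be a ridge point of an obtuse ridge. Let $u$ be $v$, or $u_\alpha$ or
$U_\alpha$ with $\alpha>0$. If $\cf[u](P)\ne0$, then $u$ is not quasiconcave
in $\Omega\cap B_t(P)$ for any $t>0$.
\end{lemma}
\begin{proof}
Write $c=\cf[u](P)$. By \eqref{eq:expansion} and \eqref{eq:v-expansion},
\[
 u(x,0)=u(P)+ax_1+c\psi+R,\qquad |R|+r|\nabla R|+r^2|D^2R|\le Cr^2 .
\]
Here $a=1/\sin(\theta/2)$ if $u=v$, and $a=\alpha u(P)/\sin(\theta/2)$ in the
other two cases. In those cases $u>0$ in $\Omega$. If $u(P)$ were zero, then
$u(x,0)=c\psi+O(r^2)$ would change sign. Thus $a>0$ in all cases.

Since $\beta>1$, we have $\nabla_xu(x,0)\to ae_1$ as $r\to0$. So there is a
unit vector $\xi=\xi(x)$ in the $x$-plane with $\xi\cdot\nabla u=0$ and
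$\xi\to e_2$. As $\psi=\operatorname{Im}(x_1+ix_2)^\beta$ and $\beta<2$,
\begin{equation}\label{eq:block}
 D^2u[\xi,\xi]
 =r^{\beta-2}\Bigl(c\,\beta(\beta-1)\sin\bigl((2-\beta)\varphi\bigr)+o(1)\Bigr).
\end{equation}
Take $\varphi=\pm\theta/4$ with the sign of $c$, and take $r$ small. Then
\eqref{eq:block} is positive. The restriction of $u$ to the line through
$(x,0)$ in the direction $\xi$ therefore has a strict local minimum at
$(x,0)$. This is incompatible with quasiconcavity.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If $v$ is quasiconcave, then $\cf[v]$ vanishes on every obtuse ridge by
Lemma~\ref{lem:criterion}. Proposition~\ref{prop:neumann} shows that $v$ is
quadratic, and Lemma~\ref{lem:quadratic} shows that $\Omega$ is a product of
circumsolids. The converse is contained in Lemma~\ref{lem:quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
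By Lemma~\ref{lem:quadratic}, $v$ is not quadratic. By
Proposition~\ref{prop:neumann}, there is a ridge point $P$ on an obtuse ridge
with $\cf[v](P)\ne0$. By Lemma~\ref{lem:analytic}, the functions
$\alpha\mapsto\cf[u_\alpha](P)$ and $\alpha\mapsto\cf[U_\alpha](P)$ are
analytic on $[0,\infty)$ and have nonzero derivative at $0$. Their zeros
therefore have no accumulation point in $[0,\infty)$. By
Lemma~\ref{lem:criterion}, these zero sets contain $\mathcal Q_E$ and
$\mathcal Q_T$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Proposition~\ref{prop:dirichlet} and Lemma~\ref{lem:criterion} give
$\mathcal Q_E\subset(0,\alpha_1)$. The proposition also provides a ridge
point $P$ with $\cf[u_{\alpha_1}](P)\ne0$. The analytic function
$\alpha\mapsto\cf[u_\alpha](P)$ then has finitely many zeros in
$[0,\alpha_1]$, and every element of $\mathcal Q_E$ is one of them.
\end{proof}

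\section{Consequences and remarks}\label{sec:remarks}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
(a) Outside a null set, the data have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Any $n$ normals are independent, and no $n+1$ facet hyperplanes have a
common point.
\item The numbers $\nu_i\cdot\nu_j$, $i<j$, are nonzero and distinct.
\item There is no $(X_0,R)\in\R^n\times\R$ with $b_i=X_0\cdot\nu_i+R$ for all $i$.
\end{enumerate}
Property (iii) uses $N\ge n+2$. By (ii), $\Omega$ is not a nontrivial
orthogonal product, and by (iii) it is not a circumsolid. Hence $v$ is not
quadratic, and Proposition~\ref{prop:neumann} shows that $\Omega$ has an
obtuse ridge $F_i\cap F_j$. Since $n\ge3$, this ridge contains a face of
codimension three. By (i), that face lies in exactly one further facet
$F_l$. Property (ii) gives \eqref{eq:scalene}, so Theorem~\ref{thm:large}
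applies.

(b) Let $F_i\cap F_j$ be the given ridge. For every other index $l$, the face
$F_i\cap F_j\cap F_l$ has codimension three and lies in exactly three facets.
Suppose that $\nu_l\cdot\nu_i=\nu_l\cdot\nu_j$ for all such $l$. Then the
reflection in the bisecting hyperplane exchanges the half-spaces defining
$F_i$ and $F_j$, and preserves all the others. It is therefore a symmetry of
$\Omega$, contrary to assumption. Thus \eqref{eq:scalene} holds for some $l$.
\end{proof}

\begin{remark}[The exceptional class]
Every simplex is a circumsolid. Corollary~\ref{cor:generic}(b) therefore
shows that the converse of Theorem~\ref{thm:small} is false for the ground
state in every dimension $n\ge3$. On such a simplex, the first-order term $v$
is concave, but $u_\alpha$ is not quasiconcave for small $\alpha>0$. The
expansion at $\alpha=0$ does not detect this at first order. We obtain it from
the Dirichlet limit and analytic continuation.
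\end{remark}

\begin{remark}[Smooth domains]
Failure of quasiconcavity is a strict inequality among three interior values.
For fixed $\alpha$, the ground states converge locally uniformly under
Hausdorff convergence of convex domains \cite[Section~3]{ACH}. Hence, if
$\alpha\notin\mathcal Q_E$, the ground state has a nonconvex superlevel set on
every convex domain sufficiently close to $\Omega$, including the smooth
uniformly convex ones. In particular, the concavity thresholds of
\cite{CF,YZ} tend to infinity along smooth approximations of any polytope as
in Theorem~\ref{thm:large}.
\end{remark}

\begin{remark}[What is not decided]
We do not know whether the discrete set $\mathcal Q_E$ in
Theorem~\ref{thm:small} can be nonempty. Nor do we classify the products of
circumsolids whose ground states are log-concave for every $\alpha>0$, which
is part of a question of Crasta--Fragal\`a \cite{CF}.
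Theorems~\ref{thm:small} and~\ref{thm:large} give only necessary conditions
for that property.
\end{remark}

\end{document}
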